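\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\title[Monodromy along subvarieties]{Zariski density of monodromy along subvarieties of Dolgachev's CY moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

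\begin{document}

\begin{abstract}
Double covers of $\P^n$ branched along $2n+2$ hyperplanes in general position give a family of CY manifolds with $n^2$ moduli. Sheng, Xu and Zuo proved that its monodromy group is Zariski dense in the symplectic or orthogonal group for $n\geq 3$. We prove that the same holds over every subvariety of the moduli space of codimension at most $(n-2)^2/4$, and that the monodromy is irreducible over every subvariety of codimension less than $\lfloor n^2/4\rfloor$. For each even $n$, both conclusions fail on an explicit subvariety of codimension $n^2/4$. Thus for even $n$ the second bound is optimal and the first is asymptotically optimal.
\end{abstract}

\maketitle

\section{Introduction}

Four points on a line determine an elliptic curve, and six lines in a plane determine a K3 surface. In general, a double cover of $\P^n$ branched along $2n+2$ hyperplanes in general position has a Calabi--Yau resolution. Let $\M$ be the moduli space of such ordered arrangements; it is smooth of dimension $n^2$. The part of the middle cohomology of the double covers on which the covering involution acts by $-1$ is a polarized variation of Hodge structure $\V$ over $\M$, with Hodge numbers $\binom nq^2$. We write $V$ for a fiber of $\V$ and $Q$ for the polarization.

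For $n\le 2$ the periods of $\V$ uniformize $\M$ by a Hermitian symmetric domain, and Dolgachev conjectured that this is so for all $n$. The conjecture was disproved for $n=3$ by Gerkmann, Sheng, van Straten and Zuo \cite{GSSZ}, and for all $n\ge3$ by Sheng, Xu and Zuo \cite{SXZ}. The main theorem of \cite{SXZ} says that the monodromy of $\V$ is Zariski dense in the identity component $\Aut^0(V,Q)$.

One may still hope that $\V$ has extra structure along some large subvariety of $\M$. We show that this does not happen until the codimension is about a quarter of $\dim\M$. For a closed irreducible subvariety $Z\subset\M$, let $\Mon^0_Z$ be the identity component of the Zariski closure of the monodromy group of $\V$ over the smooth locus of $Z$.

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $Z\subset \M$ be any closed irreducible subvariety of codimension $c$.
\begin{itemize}
\item[(1)] If $c\le (n-2)^2/4$, then $\Mon^0_Z=\Aut^0(V,Q)$.
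\item[(2)] If $c<\lfloor n^2/4\rfloor$, then $\Mon^0_Z$ acts irreducibly on $V\otimes\C$.
\end{itemize}
\end{theorem}

The theorem of \cite{SXZ} is the case $c=0$. We assume nothing about the genericity of $Z$, its singularities, or the way it meets the boundary. The constant $1/4$ cannot be improved:

\begin{theorem}\label{thm:sharp}
For every even $n\ge4$ there is a closed irreducible subvariety $Z\subset\M$ of codimension $n^2/4$ such that $\Mon_Z^0$ fixes a nonzero vector of $V$.
\end{theorem}

So for even $n$, the least codimension in which the connected monodromy group becomes reducible is exactly $n^2/4$. We do not decide whether density persists in the remaining range $(n-2)^2/4<c<\lfloor n^2/4\rfloor$. For odd $n$ our bounds have the right order of magnitude (Remark \ref{rem:odd}), but we do not know the optimal constant.

\begin{corollary}
Let $n\ge3$. The points of $\M$ at which the special Mumford--Tate group is smaller than $\Aut^0(V,Q)$ form a countable union of subvarieties of codimension greater than $(n-2)^2/4$.
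\end{corollary}

\begin{proof}
These points form a countable union of closed irreducible subvarieties $Z$ by \cite{CDK}. At a very general point of $Z$ the special Mumford--Tate group contains $\Mon^0_Z$ by \cite{An}. Now apply Theorem \ref{thm:main}(1).
\end{proof}

The theorem of \cite{SXZ} has been extended in other directions. Xu \cite{Xu} proved Zariski density for cyclic covers without the Calabi--Yau condition. Xia and Xu \cite{XX} determined the mod $\ell$ and $\ell$-adic monodromy of the double covers for odd $\ell$. Both papers concern the whole moduli space and use Picard--Lefschetz degenerations, which a subvariety need not have. Given density, the work of Baldi, Klingler and Ullmo \cite{BKU} shows that the positive-dimensional part of the Hodge locus is algebraic, but it does not bound its dimension. For special loci in other moduli spaces, see also \cite{UY} and \cite{Surf}.

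Like \cite{SXZ}, we work with the infinitesimal variation of Hodge structure. It is described by a graded Jacobian ring $R=\bigoplus_{q=0}^nR_q$, in which $R_1$ is the tangent space of $\M$. Using such a ring to bound the codimension of the locus of a Hodge class is the method of Green \cite{Gr}, Voisin \cite{Vo} and Otwinowska \cite{Ot}. The computation in \cite{SXZ} is made at a generic arrangement, whereas we need estimates at every arrangement, and for operators as well as vectors. The proof has three steps.

\textbf{Step 1}: The ring $R$ is the diagonal part of a bigraded ring whose relations are products $x_iy_i$ of linear forms. Multiplying by one factor kills the other, and this gives inductive lower bounds for ranks. The device is in the spirit of Abedelfatah's work on the Eisenbud--Green--Harris conjecture \cite{Ab}.

\textbf{Step 2}: We prove the following estimate, which is the main point of the paper. Its case $e=1$ plays the role of Donagi's symmetrizer lemma \cite{Do}.

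\begin{proposition}\label{prop:key}
Let $n\ge3$, let $R$ be the Jacobian ring at any point of $\M$, and let $e\in\{0,1\}$. Suppose that $\phi:R\to R$ is linear, homogeneous of degree $e$, and not the multiplication by an element of $R_e$. Then
$$
\dim\{[\phi,r]: r\in R_1\}\ \ge\ \lfloor (n-2e)^2/4\rfloor+e .
$$
\end{proposition}

\textbf{Step 3}: The Lie algebra of $\Mon^0_Z$ contains the tangent space of $Z$, acting on $R$ by multiplication. The case $e=0$ gives irreducibility. Both cases together exclude every irreducible semisimple Lie algebra except that of $\Aut(V,Q)$.

\section{Double covers and their Jacobian rings}

Throughout, $n\geq3$. Indices of hyperplanes run over $\{1,\dots,2n+2\}$. For a set $I$ of indices we write $x_I=\prod_{i\in I}x_i$, and similarly for other letters.

\subsection{The Kummer cover and the Jacobian ring}\label{subsec:ring}
Let $A$ be the space of linear forms on $\P^n$, and let $x_1,\dots,x_{2n+2}\in A$ define a point of $\M$. The Kummer cover $Y\subset\P^{2n+1}$ is cut out by the quadrics $\sum c_jz_j^2$ for which $\sum c_jx_j=0$. It is a smooth complete intersection of $n+1$ quadrics. The space $V$ is the part of $H^n(Y,\Q)$ on which each sign change $z_j\mapsto -z_j$ acts by $-1$ \cite[\S2.2]{SXZ}.

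Choose a basis $F_0,\dots,F_n$ of these quadrics, and let $B$ be the span of new variables $\mu_0,\dots,\mu_n$. Define $y_j\in B$ by $\sum\mu_iF_i=\sum y_jz_j^2$. The $y_j$ form the Gale dual of the $x_j$, so their maximal minors are proportional, up to sign, to the complementary minors of the $x_j$. Hence
\begin{center}
\emph{any $n+1$ of the $x_i$ are independent, and so are any $n+1$ of the $y_i$.}
\end{center}
Put
$$
\sR=\mathrm{Sym}(A\oplus B)/(x_1y_1,\dots,x_{2n+2}y_{2n+2}),
$$
with $A$ in bidegree $(1,0)$ and $B$ in bidegree $(0,1)$. Under $x_j=z_j^2$, this is the subring of the Jacobian ring of $\sum\mu_iF_i$ fixed by all sign changes. Let $R_q=\sR_{q,q}$ and $R=\bigoplus_{q=0}^nR_q$, products of degree greater than $n$ being zero. We use the following result, which rests on \cite{Te}.

\begin{proposition}[{\cite[\S2.3 and \S7.2]{SXZ}}]\label{prop:jac}
At every point of $\M$, the Hodge components $V^{n-q,q}$ can be identified with $R_q$, and the tangent space of $\M$ with $R_1$, so that the Higgs field becomes the multiplication. One has $\dim R_q=\binom nq^2$.
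\end{proposition}

We identify $V\otimes\C$ with $R$. Multiplication by an element of $R_1$ is skew for $Q$, and $R_1$ generates $R$. So if $\int$ denotes the functional $Q(1,\cdot)$, which is zero outside $R_n$, then $(u,v)\mapsto\int uv$ is a perfect pairing $R_q\times R_{n-q}\to\C$.

\subsection{Rank inequalities}
A \emph{form} of bidegree $(a,b)$ is a linear functional $f$ on $\sR_{a,b}$. For homogeneous $u\in\sR$, let $uf$ be the form $v\mapsto f(uv)$, of lower bidegree. We say that $u$ \emph{kills} $f$ if $uf=0$. Note that $\dim Auf\le\dim Af$.

\begin{lemma}\label{lem:rank}
Let $f\neq0$ be a form of bidegree $(a,b)$.
\begin{itemize}
\item[(1)] If $a\ge1$, then $\dim Af\ge b+1$, and at most $n-b$ of the $x_i$ kill $f$.
\item[(2)] Let $r\le a$. Every set of at least $n-b+r$ indices contains a subset $I$ with $|I|=r$ and $x_If\ne0$.
\item[(3)] $\dim R_1f\ge ab$.
\end{itemize}
The same holds with $(A,x_i,a)$ and $(B,y_i,b)$ interchanged.
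\end{lemma}

\begin{proof}
If $a\ge1$, the annihilator of $f$ in $A$ has dimension $n+1-\dim Af\le n$, and it contains at most that many of the $x_i$. This proves (1) for $b=0$. It also shows that for $a,b\ge1$ there is an $i$ with $x_if\neq0$ and $y_if\ne0$. The surjection $Af\to Ay_if$ has $x_if$ in its kernel, so (1) follows by induction on $b$. For (2), choose the elements of $I$ one at a time, using (1).

For (3) we may assume $a,b\ge1$. With $i$ as above, the kernel of $R_1f\to R_1x_if$ contains $Ay_if$, which has dimension at least $b$ by (1). Now use induction on $a$.
\end{proof}

\begin{corollary}\label{cor:rank}
\begin{itemize}
\item[(1)] If $0\ne\gamma\in R_q$, then $\dim\gamma R_1\ge(n-q)^2$.
\item[(2)] The subspaces $x_iB$ and $y_iA$ of $R_1$ have dimension at least $n$, and their product is zero. For $i\ne j$ one has $x_iB\cap y_jA\ne0$.
\end{itemize}
\end{corollary}

\begin{proof}
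For (1), apply Lemma \ref{lem:rank}(3) to $\gamma\int$. By Lemma \ref{lem:rank}(1), the form $y_j\int$ is nonzero, $\dim Ay_j\int\ge n$, and $x_j$ is the only $x_i$ that kills it. So $\dim y_jA\geq n$ and $x_iy_j\neq0$ for $i\neq j$. The rest of (2) follows by symmetry and from $x_iy_i=0$.
\end{proof}

\section{Commutant of the Higgs field and irreducibility}\label{sec:irr}

Let $Z\subset\M$ have codimension $c$, and fix a smooth point of $Z$. Let $T\subset R_1$ be the tangent space of $Z$ there, and let $\h\subset\End(R)$ be the complex Lie algebra of $\Mon^0_Z$. Let $E$ be the operator acting on $R_q$ by $n/2-q$.

\begin{lemma}\label{lem:hodge}
The Lie algebra $\h$ is semisimple, is normalized by $E$, and contains the multiplications by elements of $T$.
\end{lemma}

\begin{proof}
Pass to a finite \'etale cover of the smooth locus of $Z$ over which the Zariski closure of the monodromy group is connected. This closure is semisimple \cite[4.2.9]{De}, so it is the subgroup of $GL(V)$ fixing all its invariant tensors. These tensors are the global flat sections. By the theorem of the fixed part \cite[\S4.1]{De}, their Hodge components are again flat. Hence $E$ preserves the spaces of invariant tensors, and so normalizes $\h$. A flat section of pure Hodge type is killed by the Higgs field, so $T\subset\h$.
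\end{proof}

The proof of Proposition \ref{prop:key} is postponed to Section \ref{subsec:comm}. We draw its consequences now.

\begin{corollary}\label{cor:comm}
\begin{itemize}
\item[(1)] If $c<\lfloor n^2/4\rfloor$, every operator of degree $0$ commuting with $T$ is a scalar.
\item[(2)] If $c\le(n-2)^2/4$, every operator of degree $1$ commuting with $T$ lies in $R_1$.
\item[(3)] If $c\le(n-2)^2/4$ and $X$ is an operator of degree $0$ with $[[X,T],T]=0$, then $X-X(1)$ is a derivation of $R$.
\end{itemize}
\end{corollary}

\begin{proof}
If $\phi$ commutes with $T$, then $\dim[\phi,R_1]\le c$. So (1) and (2) follow from Proposition \ref{prop:key}. In (3) we get $[X,T]\subset R_1$ from (2). For $r\in R_1$ and $t\in T$ this gives $[[X,r],t]=[[X,t],r]=0$. By (2) again, $[X,r]$ is a multiplication for all $r\in R_1$. Evaluating at $1$ shows that $D=X-X(1)$ satisfies $D(rv)=D(r)v+rD(v)$. Since $R_1$ generates $R$, it is a derivation.
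\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Derivations of $\h$ are inner, so $E=E'+E''$ with $E'\in\h$ and $[E'',\h]=0$. Then $E''$ commutes with $E$ and with $T$, so it is a scalar by Corollary \ref{cor:comm}(1). Its trace is zero, and therefore $E\in\h$. An operator commuting with $\h$ thus has degree $0$ and commutes with $T$, so it is a scalar. As $\h$ is semisimple, $R$ is irreducible.
\end{proof}

\section{Zariski density along subvarieties}

We keep the notation of Section \ref{sec:irr} and assume $c\le(n-2)^2/4$. For $n=3$ this means $Z=\M$, which is treated in \cite{GSSZ} and \cite{SXZ}. So let $n\ge4$.

Choose a Cartan subalgebra of $\h$ containing $E$, and simple roots $\alpha$ with $\alpha(E)\ge0$. Let $e_\alpha,f_\alpha$ be the Chevalley generators and $\h_j$ the $j$-eigenspace of $\mathrm{ad}\,E$. Then
$$
T\subset\h_{-1}=\bigoplus_{\alpha(E)=1}\n_\alpha,
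$$
where $\n_\alpha$ is the irreducible $\h_0$-module generated by $f_\alpha$. By Corollary \ref{cor:comm}(1), no fundamental coweight commutes with $T$. Hence
\begin{equation}\label{eq:nodes}
\text{if $\alpha(E)\neq0$, then $\alpha(E)=1$ and $T$ has nonzero projection to $\n_\alpha$.}
\end{equation}

The vector $1\in R_0$ is a highest weight vector. Let $\lambda$ be its weight, so that $n=2\lambda(E)$. Let $S$ be the set of simple roots with $\lambda(\alpha^\vee)>0$. Since $\dim R_0=1$, we have $\alpha(E)=1$ for $\alpha\in S$. Write $\n_{S'}=\bigoplus_{\alpha\in S'}\n_\alpha$ for $S'\subset S$. Evaluation at $1$ kills $\n_\alpha$ for $\alpha\notin S$ and identifies $\n_S$ with $R_1$. In particular, $T$ projects isomorphically onto a subspace of codimension $c$ in $\n_S$.

\begin{lemma}\label{lem:partition}
Suppose that $S=S'\sqcup S''$ with both parts nonempty. Then $\dim\n_{S'}\ge\lfloor n^2/4\rfloor$ and $[\n_{S'},\n_{S''}]\ne0$. In particular, $\h$ is simple.
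\end{lemma}

\begin{proof}
By the multiplicity formula of \cite{PRV}, the multiplicity of $R$ in $\h\otimes R$ is the dimension of the space of Cartan elements killed by all $(\mathrm{ad}\,e_\alpha)^{\lambda(\alpha^\vee)+1}$. So the equivariant maps $\pi:\h\to\End(R)$ form a space of dimension $|S|$. For such a $\pi$, Schur's lemma for $\h_0$ gives scalars $c_\alpha$, $\alpha\in S$, with $\pi(u)1=c_\alpha u1$ for $u\in\n_\alpha$.

These scalars determine $\pi$. Indeed, suppose they vanish. Then $\pi(f_\alpha)1=0$ for all simple $\alpha$, and applying $e_\alpha$ gives $\pi(\alpha^\vee)1=0$. So $\pi(u)1=0$ for $u$ in the Borel subalgebra. If $u$ is a negative root vector, then by induction on the height all $e_\alpha$ kill $\pi(u)1$, so $\pi(u)1=0$. The common kernel of $\pi(\h)$ is thus a nonzero submodule, and $\pi=0$.

We may therefore choose $\pi$ with $c_\alpha=1$ on $S'$ and $c_\alpha=0$ on $S''$. The operator $X=-\pi(E)$ has degree $0$, and $[X,u]=\pi(u)$ for $u\in\h_{-1}$. So $[[X,T],T]=\pi([T,T])=0$, and $D=X-X(1)$ is a derivation by Corollary \ref{cor:comm}(3). On $R_1$ it is the projection onto $R'=\n_{S'}1$ along $R''=\n_{S''}1$. Since $[D,r]=D(r)$, Proposition \ref{prop:key} gives $\dim R'\ge\lfloor n^2/4\rfloor$.

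Now suppose $[\n_{S'},\n_{S''}]=0$. For $u\in\n_{S'}$ and $v\in\n_{S''}$ we get
$$
D(vu1)=\pi(v)u1+vu1=u\pi(v)1+vu1=vu1.
$$
The vectors $vu1$ span a space of dimension $\dim R'\cdot\dim R''$. To see this, recall that $R$ is the quotient of the parabolic Verma module by the submodule generated by the $f_\alpha^{\lambda(\alpha^\vee)+1}1$ with $\alpha(E)=1$; this submodule has none of the weights of the $vu1$. On the other hand, the $1$-eigenspace of the derivation $D$ on $R_2$ is $R'R''$. Hence $R'\otimes R''\to R_2$ is injective.

It follows that if $r'\in R'$ and $r''\in R''$ are nonzero, the annihilator of $r'+r''$ in $R_1$ lies in $\C(r'-r'')$. By Corollary \ref{cor:rank}(2), each of the spaces $x_iB$, $y_jA$ must then lie in $R'$ or in $R''$. Since $x_iB\cap y_jA\ne0$ for $i\ne j$, they all lie in the same one. This is absurd, because they span $R_1$.

Finally, every simple factor of $\h$ has a simple root in $S$, so $\h$ is simple.
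\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We go through the types of $\h$. In the classical cases, $W$ is the standard representation, and we write $\lambda=(\lambda_i)$ and $E=(E_i)$ in the usual coordinates.

\textbf{Exceptional cases}: By \cite{Ma}, an abelian subalgebra of $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ has dimension at most $3$, $9$, $16$, $27$, $36$ respectively. Since $\dim T\ge n^2-(n-2)^2/4$, there remain $E_6$ with $n=4$, $E_7$ with $n\le5$, and $E_8$ with $n\le6$. For $n=4,5,6$ we have $\dim R=70,252,924$. But the smallest dimensions of nontrivial irreducible representations are $27,78$ for $E_6$; $56,133,912$ for $E_7$; and $248,3875$ for $E_8$.

\textbf{Case A}: Let $\h=\mathfrak{sl}_N$. Since $R$ is self-dual, we can normalize $\lambda_i=-\lambda_{N+1-i}$. Let $a\le N/2$ be the largest index with $\alpha_a\in S$. Then
$$
n=2\sum_{i\le a}\lambda_i(E_i-E_{N+1-i}).
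$$

\textbf{A1}: Suppose $a<N/2$. Then $n\ge4a$. For $i<a$, a summand $\n_{\alpha_i}$ has dimension at most $a^2/4<\lfloor n^2/4\rfloor$. So Lemma \ref{lem:partition} gives $S=\{\alpha_a,\alpha_{N-a}\}$, and the two summands of $\n_S$ do not commute. They are therefore $\Hom(U_1,U_2)$ and $\Hom(U_2,U_3)$ for three consecutive eigenspaces $U_i$ of $E$ in $W$. Pair the bracket with an element of $\Hom(U_3,U_1)$ of maximal rank. This gives a skew form on $\n_S$ whose rank is twice the dimension of the smaller summand. The image of $T$ is isotropic, so $c\ge\lfloor n^2/4\rfloor$ by Lemma \ref{lem:partition}. This is a contradiction.

\textbf{A2}: Suppose $a=N/2$. Then $n\ge a$, while $n^2\le\dim\h_{-1}\le N^2/4=a^2$. So $n=a$, $R=\wedge^nW$, and $E$ has just two eigenspaces $U_1,U_2$ in $W$. The space $\h_{-1}=U_1^*\otimes U_2$ is abelian and contains $T$, so it equals $R_1$ by Corollary \ref{cor:comm}(2). The product of $R$ in degree one is then the natural map to $\wedge^2U_1^*\otimes\wedge^2U_2$. Putting a matrix in diagonal form, one sees that its annihilator has dimension $3$ if its rank is $2$, and is zero if its rank is larger.

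As $n\ge4$, Corollary \ref{cor:rank}(2) shows that $x_iB$ and $y_iA$ consist of matrices of rank at most one. Each is thus a ruling $u\otimes U_2$ or $U_1^*\otimes v$. Distinct rulings have nonzero product, so $x_iB=y_iA$. The rulings $x_iB$ then meet pairwise, so at most two of them are distinct. They cannot span $R_1$, which is a contradiction.

\textbf{Cases B, C, D}: Let $l$ be the rank of $\h$. We may assume $E_l\ge0$. From $n^2\le\dim\h_{-1}<l^2$ we get $l>n$. If the $\lambda_i$ were not integers, the group of even sign changes would act freely on the weights of $R$. Then $2^{n}$ would divide $\binom{2n}n$, which is false. So the $\lambda_i$ are integers.

Suppose $\lambda_l\ne0$. By \eqref{eq:nodes} for the last two simple roots, either $\lambda_i\ge1$ and $E_i\ge1/2$ for all $i$, or $\h$ has type D with $E_l=0$ and $E_{l-1}=1$. Both give $n=2\lambda(E)\ge l$, a contradiction.

So the last index $a$ with $\lambda_a\ne0$ is less than $l$. Then $E_a=E_{a+1}+1\ge1$ and $n\ge2a$. As in A1, Lemma \ref{lem:partition} shows that $\alpha_i\notin S$ for $i<a$. Thus $\lambda=(k,\dots,k,0,\dots,0)$ for some $k\ge1$.

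Let $U_0,U_1,U_2,U_3$ be the eigenspaces of $E$ in $W$ for the eigenvalues $E_a+1$, $E_a$, $E_a-1$, $E_a-2$. Put $p_0=\dim U_0$, $p=\dim U_1$ and $q=\dim U_2$. Then $\n_S=\Hom(U_1,U_2)$ and $pq=n^2$. Each $t\in T$ induces maps
$$
U_0\xrightarrow{L_t}U_1\xrightarrow{N_t}U_2\xrightarrow{M_t}U_3,\qquad N_sL_t=N_tL_s,\quad M_sN_t=M_tN_s .
$$
The map $t\mapsto N_t$ is injective, with image of codimension $c$.

\emph{Suppose $p\ge2$ and $E_a=1$.} The invariant form of $W$ is nondegenerate on $U_2$, and $\langle N_tv,N_sw\rangle$ is symmetric in $s,t\in T$. Take a bilinear form on $U_1^*$ of the opposite symmetry and of rank at least $2\lfloor p/2\rfloor\ge2p/3$. Its tensor product with $\langle\,,\rangle$ is a skew form on $\Hom(U_1,U_2)$ for which $T$ is isotropic. So $c\ge n^2/3$, a contradiction.

\emph{Suppose $p\ge2$ and $E_a\ge3/2$.} Then $n\ge k(3p+5p_0)$. Fix a basis of $U_1$. For some basis vector $v$, the space $U'=\{N_sv:s\in T\}$ has codimension at most $c/p$ in $U_2$. The space $T_1=\{t\in T:N_tv=0\}$ has codimension at most $c$ in $\Hom(U_1/\C v,U_2)$. So for some other basis vector $w$,
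$$
\dim\{N_tw:t\in T_1\}\ge q-\frac c{p-1}\ge\frac q2\ge p .
$$
Choose a $p$-dimensional subspace $U$ of this space. For $t\in T_1$ and $s\in T$ we have $M_tU'=0$ and $M_sN_tw=M_tN_sw$. Hence $M_sU=0$ whenever $N_sw\in U'$.

Add to $U$ all eigenspaces of $E$ with eigenvalue greater than $E_a$. The result is an isotropic subspace of $W$ of dimension $a$. It is preserved by every $s\in T$ with $L_s=0$ and $N_sw\in U'$. The $k$-th power of its Pl\"ucker vector is a nonzero element of $R_{kp}$, and these $s$ kill it because they are nilpotent. By Corollary \ref{cor:rank}(1),
$$
\tfrac49n^2\le(n-kp)^2\le c+\tfrac cp+pp_0\le\tfrac38n^2+\tfrac1{60}n^2,
$$
which is false.

\emph{So $p=1$.} If $U_0\ne0$, then some $L_s$ is surjective by \eqref{eq:nodes}. The relation $N_tL_s=N_sL_t$ then gives $N_t\in\C N_s$ for all $t$, contrary to $\dim T>1$. So $a=1$, and $R$ is the $k$-th Cartan power of $W$. If $k\ge2$, then $\dim R_2\ge\binom{q+1}2-1>\binom n2^2$. Hence $k=1$ and $R=W$. That is, $\h$ is the Lie algebra of $\Aut(V,Q)$.
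\end{proof}

\section{Subvarieties with smaller monodromy}\label{sec:example}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $n=2m$. Consider the variety of pairs consisting of a point $(H_1,\dots,H_{2n+2})$ of $\M$ and an $m$-plane $\Lambda\subset\P^n$, contained in no $H_j$, such that
$$
H_{2i-1}\cap\Lambda=H_{2i}\cap\Lambda\qquad(1\le i\le n+1).
$$
To find such a pair, write $A=A_0\oplus A_1$ with $\dim A_0=m$, and let $\Lambda$ be the zero set of $A_0$. Choose general $x_{2i-1}\in A$ and $\nu_i\in A_0$, and put $x_{2i}=x_{2i-1}+\nu_i$. A set of $n+1$ of these forms contains $k\le m$ full pairs. Its span is that of $k$ general vectors of $A_0$ and $n+1-k$ general vectors of $A$. So the arrangement is in general position.

Near this pair, the variety is defined by $m(n+1)$ equations in the product of $\M$ and the Grassmannian. A component $\tilde Z$ through the pair therefore has dimension at least $n^2+m(m+1)-m(n+1)=n^2-m^2$.

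Let $\xi_i$ be the component of $x_{2i}$ in $A_1$. A first order deformation of $\Lambda$ with the arrangement fixed is a map $\varphi:A_0\to A_1$ with $\varphi(\nu_i)\in\C\xi_i$ for all $i$. The vectors $\nu_1,\dots,\nu_{m+1}$ span $A_0$ and satisfy a relation with nonzero coefficients, while $\xi_1,\dots,\xi_{m+1}$ are independent. So $\varphi=0$. Thus $\tilde Z$ is generically finite over the closure $Z$ of its image in $\M$, and $Z$ has codimension at most $m^2$.

For $\epsilon\in\{\pm1\}^{n+1}$ put
$$
\Gamma_\epsilon=Y\cap\{z_{2i-1}=\epsilon_iz_{2i}\text{ for all }i\}.
$$
This is the Kummer cover of the arrangement $\xi_1,\dots,\xi_{n+1}$ in $\Lambda$, a smooth intersection of $m$ quadrics in $\P^n$. Each sign change of a coordinate acts by $-1$ on the class
$$
\zeta=\sum_\epsilon\epsilon_1\cdots\epsilon_{n+1}[\Gamma_\epsilon]\in H^n(Y,\Q).
$$
So $\zeta\in V$. We show in Lemma \ref{lem:intersection} that $\zeta\ne0$. The construction gives a flat section of $\V$, defined up to sign, over a Zariski open subset of $\tilde Z$. Hence $\Mon^0_Z$ fixes a nonzero vector. By Theorem \ref{thm:main}(2), the codimension of $Z$ is exactly $m^2$.
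\end{proof}

\begin{remark}\label{rem:odd}
For odd $n$, let $\iota$ be an involution of $A$ whose two eigenspaces have equal dimension. Take $n+1$ general hyperplanes together with their images under $\iota$. These arrangements are in general position, and they have $n(n+1)-\frac12(n+1)^2+1$ moduli. So they fill a subvariety of codimension $(n^2-1)/2$. The induced automorphism of $R$ commutes with the connected monodromy group. It is not a scalar, since it carries $x_1B$ to $x_2B$ and $y_1A$ annihilates only the first of these. So this subvariety has reducible connected monodromy.
\end{remark}

\section{Two computations}

\subsection{An intersection number}

\begin{lemma}\label{lem:intersection}
In the notation of Section \ref{sec:example}, let $\Gamma=\Gamma_{(1,\dots,1)}$. Then $\zeta\cdot\Gamma=(-4)^m\binom{2m}m$.
\end{lemma}

\begin{proof}
Suppose that $\epsilon$ has $k$ entries equal to $-1$. The scheme $C=\Gamma\cap\Gamma_\epsilon$ is a coordinate section of $\Gamma$. It is empty for $k>m$, and otherwise it is a smooth intersection of $m$ quadrics in $\P^{n-k}$. Let $h$ be the hyperplane class. The excess intersection formula \cite[\S9.1]{Fu} gives
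$$
\Gamma\cdot\Gamma_\epsilon=\int_C\frac{c(T_Y)\,c(T_C)}{c(T_\Gamma)\,c(T_{\Gamma_\epsilon})}
=2^m\,[h^m]\,\frac{h^k(1+h)^{n+1-k}}{(1+2h)^{m+1}},
$$
where $[h^m]$ takes the coefficient of $h^m$. Multiply by $(-1)^k\binom{n+1}k$ and sum over $k$. The numerators add up to $1$. So $\zeta\cdot\Gamma=2^m[h^m](1+2h)^{-m-1}=(-4)^m\binom{2m}m$.
\end{proof}

\subsection{Commutators in the Jacobian ring}\label{subsec:comm}
We now prove Proposition \ref{prop:key}. Put
$$
\rho=\dim[\phi,R_1],\qquad d=n-e,\qquad b=\lfloor d/2\rfloor\ge1,\qquad a=d-b.
$$
We must show that $\rho\ge ab$ if $e=0$, and that $\rho\ge ab-b+1$ if $e=1$.

We use forms on $\sR\otimes\sR$. Elements of the second factor carry a prime, and the degree of a form lists its degrees in $(A,B;A',B')$. Lemma \ref{lem:rank} applies to each factor, as one sees by evaluating the other factor on a suitable element. Put
$$
\delta(r)=r-r'\quad(r\in R_1),\qquad \sigma_i=x_iy_i',\qquad\tau_i=x_i'y_i .
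$$
For $x\in A$ and $y\in B$, the relations of $\sR$ give
\begin{equation}\label{eq:ident}
\begin{aligned}
x_i'\,\delta(xy_i)&=x\tau_i,&\qquad x_i\,\delta(xy_i)&=-x'\sigma_i,\\
y_i'\,\delta(x_iy)&=y\sigma_i,& x_ix_i'\,\delta(xy_i)&=0.
\end{aligned}
\end{equation}

Define $\Phi(uv')=\int u\,\phi(v)$ for $u,v\in R$. Then $\Phi=\sum_{i+j=d}\Phi_{i,j}$ with $\Phi_{i,j}$ of degree $(i,i;j,j)$, and $\rho=\dim\delta(R_1)\Phi$. We single out
$$
F=\Phi_{a,b},\qquad \Psi(r)=rF-r'\Phi_{a-1,b+1}.
$$
Thus $\Psi(r)$ is the component of $\delta(r)\Phi$ of degree $(a-1,a-1;b,b)$.

For a set $I$ of indices, let $\Phi_I$, $F_I$, $\Psi_I$ be the products of $\Phi$, $F$, $\Psi$ with $x_Ix_I'$. Put
$$
\rho_I=\dim\delta(R_1)\Phi_I,\qquad g(I,i)=\dim\delta(Ay_i)\Phi_I,
$$
$$
\sE_I=\{i:\ \sigma_iF_I\ne0\text{ or }\tau_iF_I\ne0\}.
$$
The set $\sE_I$ is disjoint from $I$. For $i\notin I$, the identities \eqref{eq:ident} give
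\begin{gather}
\rho_I\ge g(I,i)+\rho_{I\cup\{i\}},\label{eq:step}\\
g(I,i)\ge\max(\dim A\tau_iF_I,\ \dim A'\sigma_iF_I),\label{eq:gain}\\
x_i'\Psi_I(xy_i)=x\tau_iF_I,\qquad y_i'\Psi_I(x_iy)=y\sigma_iF_I.\label{eq:psi}
\end{gather}

The plan is to apply \eqref{eq:step} as many times as possible. If the process stops after $k<b$ steps, then each step contributes at least $d-k$. A separate argument recovers about $(a-k)(b-k)$ more, and
\begin{equation}\label{eq:sum}
k(d-k)+(a-k)(b-k)=ab.
\end{equation}
We need three lemmas.

\begin{lemma}\label{lem:zero}
If $\Psi=0$, then $\rho\ge ab$.
\end{lemma}

\begin{proof}
Since $\phi$ is not a multiplication, some $\Theta=\delta(r)\Phi=\sum_{i+j=d-1}\Theta_{i,j}$ is nonzero. The elements $t\in R_1$ with $\delta(t)\Phi=0$ form a subspace of codimension $\rho$, and they satisfy $t\Theta_{i+1,j}=t'\Theta_{i,j+1}$. By assumption $\Theta_{a-1,b}=0$. If $\Theta_{i,j}\ne0$ for some $i\ge a$, take the least such $i$. Then all these $t$ kill $\Theta_{i,j}$, and Lemma \ref{lem:rank}(3) gives $\rho\ge a^2$. Otherwise $\Theta_{i,j}\neq0$ for some $j>b$, and in the same way $\rho\ge(b+1)^2$.
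\end{proof}

\begin{lemma}\label{lem:small}
If $\Psi_I\ne0$ and $|\sE_I|\le2$, then $\rho_I\ge(b-|I|)(b+1)+1$.
\end{lemma}

\begin{proof}
Let $\psi\ne0$ be the product of $\Psi_I$ with a monomial, and let its values have degree $(*,*;s,t)$. By \eqref{eq:psi}, we have $x_i'\psi(Ay_i)=0$ and $y_i'\psi(x_iB)=0$ for $i\notin\sE_I$.

We first claim that if $s\ge1$ and $\psi(Ay)\ne0$, then $\dim\psi(Ay)\ge t+1$. For $t\ge1$, choose $i\notin\sE_I$ with $\psi(x_iy)\ne0$ and $y_i'\psi(Ay)\ne0$. This excludes at most $2+n+(n-s)\le2n+1$ indices. Multiplication by $y_i'$ kills $\psi(x_iy)$, and the claim follows by induction on $t$.

Next we claim that if $t\ge1$, then $\dim\psi(R_1)\ge s(t+1)+1$. For $s\ge1$, choose $i\notin\sE_I$ with $\psi(Ay_i)\ne0$ and $x_i'\psi\ne0$. This excludes at most $2+n+(n-t)\le 2n+1$ indices. Multiplication by $x_i'$ kills $\psi(Ay_i)$, which has dimension at least $t+1$. Induction on $s$ proves the claim. Now take $\psi=\Psi_I$.
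\end{proof}

\begin{lemma}\label{lem:stuck}
Let $G\ne0$ have degree $(p,\alpha;r,\beta)$, with $p\ge1$, $r\le\beta$ and $\alpha+\beta\ge n-2$. Suppose that for every $i$, either $x_ix_i'G=0$ or $\sigma_iG=0$. Then $\dim AG\ge\alpha+r+1$. The same holds with the two factors interchanged and $\tau_i$ in place of $\sigma_i$.
\end{lemma}

\begin{proof}
We multiply $G$ successively by $r$ elements of the form $x_i'$ or $y_i'$. Before each step, the current form has degree $(p,\alpha;r_1,\beta_1)$ with $r_1,\beta_1\ge1$ and $r_1+\beta_1\ge\beta+1$. The number of $i$ for which one of $x_i,x_i',y_i'$ kills it is at most
$$
(n-\alpha)+(n-\beta_1)+(n-r_1)\le2n+1 .
$$
Take any other $i$, and multiply by an element $v\in\{x_i',y_i'\}$ with $x_ivG=0$. The form stays nonzero, and $\dim AG$ drops. After $r$ steps this dimension is still at least $\alpha+1$, by Lemma \ref{lem:rank}(1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
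By Lemmas \ref{lem:zero} and \ref{lem:small} we may assume $\sE_\emptyset\ne\emptyset$. A \emph{chain} is a sequence $(i_1,\dots,i_k)$ with $k\le b$ such that $i_l\in\sE_{I_{l-1}}$ for all $l$, where $I_l=\{i_1,\dots,i_l\}$. Its \emph{gains} are the numbers $g_l=g(I_{l-1},i_l)$. By \eqref{eq:step}, $\rho\ge\sum g_l$. By \eqref{eq:gain} and Lemma \ref{lem:rank}(1), we always have $g_l\ge b$, and we have $g_l\ge a$ if $\tau_{i_l}F_{I_{l-1}}\ne0$. Fix a chain of the largest possible length $k\ge1$.

\textbf{Step 1}: \emph{If $k=b$, then $\rho\ge ab$.}

This is clear if all gains are at least $a$. Otherwise $a=b+1$. Let $l$ be the first index with $g_l=b$. Then $G=\sigma_{i_l}F_{I_{l-1}}$ is nonzero of degree $(r,a;r,b-1)$, where $r=b-l+1$, and $\dim A'G\le b$. By Lemma \ref{lem:stuck} with the factors interchanged, there is a $j$ with $\tau_jG\ne0$ and $x_jx_j'G\ne0$. Replace $G$ by $x_jx_j'G$ and repeat. This produces $j_1,\dots,j_r$ such that $(i_1,\dots,i_{l-1},j_1,\dots,j_r)$ is a chain of length $b$ with all gains at least $a$.

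From now on $k<b$.

\textbf{Step 2}: \emph{Every gain of every chain is at least $d-k$.}

Suppose that $G=\tau_{i_l}F_{I_{l-1}}\ne0$. As long as there is a $j$ with $\sigma_jG\ne0$ and $x_jx_j'G\ne0$, replace $G$ by $x_jx_j'G$. After replacements by $j_1,\dots,j_t$, the sequence $(i_1,\dots,i_{l-1},j_1,\dots,j_t,i_l)$ is a chain, provided $l+t\le b$. There is no chain of length $k+1$, so the process stops with $l+t\le k$. The final form has degree $(a-l-t+1,a-1;b-l-t,b)$ and satisfies the hypothesis of Lemma \ref{lem:stuck}. Hence $g_l\ge d-l-t\ge d-k$. If instead $\sigma_{i_l}F_{I_{l-1}}\ne0$, interchange the two factors in this argument.

\textbf{Step 3}: \emph{Reduction to the last link of the chain.}

Put $I=I_{k-1}$, $\sE=\sE_I$, $p=a-k$ and $s=b-k$. Then $1\le s\le p\le s+1$, and $F_I$ has degree $(p+1,a;s+1,b)$. By the maximality of $k$,
\begin{equation}\label{eq:max}
\sE_{I\cup\{i\}}=\emptyset\qquad\text{for all }i\in\sE.
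\end{equation}
We will prove that
\begin{equation}\label{eq:goal}
\rho_I\ge p(s+1-e)+a .
\end{equation}
By Step 2 and \eqref{eq:sum}, this gives
$$
\rho\ge(k-1)(d-k)+p(s+1-e)+a=ab-s+(1-e)p .
$$
The right side is at least $ab$ for $e=0$, and at least $ab-b+1$ for $e=1$, as required.

Three cases of \eqref{eq:goal} are quick. If $e=p=1$, it reads $\rho_I\ge a+1=d-k$, which is Step 2. If $|\sE|\le2$, then Lemma \ref{lem:small} applies, since $\Psi_I\ne0$ by \eqref{eq:psi}; it gives $\rho_I\ge(s+1)(b+1)+1$. If $\Psi_{I\cup\{i\}}\ne0$ for some $i\in\sE$, then \eqref{eq:step}, Step 2, \eqref{eq:max} and Lemma \ref{lem:small} give $\rho_I\ge a+s+s(b+1)+1$. In the last two cases
$$
\rho_I\ge(s+1)a+1=p(s+1)+k(s+1)+1\ge p(s+1)+a .
$$
So we may assume that
\begin{equation}\label{eq:assume}
p\ge e+1,\qquad|\sE|\ge3,\qquad x_ix_i'\Psi_I=0\ \text{ for all }i\in\sE .
\end{equation}

\textbf{Step 4}: \emph{The set $\sE^+=\{i:\tau_iF_I\ne0\}$ has at least $n-k+1$ elements.}

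For $x,\tilde x\in A$ consider $G=(x\tilde x'-\tilde xx')F_I$, of degree $(p,a;s,b)$. If $\tilde x=x_j$, then $y_jG=x\tau_jF_I$ and $y_j'G=-x'\sigma_jF_I$. Taking $j\in\sE$, we can therefore choose $G\ne0$. For all $y\in B$ one has
$$
yG=\tilde x'\Psi_I(xy)-x'\Psi_I(\tilde xy).
$$
So $x_ix_i'G=0$ for $i\in\sE$, by \eqref{eq:assume}.

We claim that there is an $L\subset\sE$ with $|L|=e+1$ and $x_LG\ne0$. If $|\sE|\ge n-k=n-a+p$, this is Lemma \ref{lem:rank}(2). Otherwise the complement of $\sE$ has more than $n+k=n-s+b$ elements. It then contains a set $J$ with $|J|=b$ and $y_J'G\ne0$. Since $|\sE\cup J|\ge b+3\ge n-a+e+1$, there is an $L\subset\sE\cup J$ with $|L|=e+1$ and $x_Ly_J'G\ne0$. As $\sigma_iG=0$ for $i\in J$, we have $L\subset\sE$. This proves the claim.

The form $x_LG$ has degree $(p-e-1,a;s,b)$. Suppose that the complement of $\sE^+$ has at least $n+k+e+1$ elements. By Lemma \ref{lem:rank}(2) it contains a set $J$ with $|J|=a$ and $y_Jx_LG\ne0$. Necessarily $J\cap L=\emptyset$. This form is killed by $x_i'$ for all $i\in J\cup L$. That makes $a+e+1=n-b+1$ indices, contrary to Lemma \ref{lem:rank}(1). Hence $|\sE^+|\ge n+2-k-e\ge n-k+1$.

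\textbf{Step 5}: \emph{Proof of \eqref{eq:goal}.}

Fix $j\in\sE^+$, and apply Lemma \ref{lem:rank}(2) to $\tau_jF_I$ and the set $\sE^+\setminus\{j\}$, which has at least $n-b+s$ elements. We get a set $L\subset\sE^+$ containing $j$, with $|L|=s+1$, such that
$$
G=y_jx_L'F_I\ne0 .
$$
This form has degree $(p+1,a-1;0,b)$. It is killed by $x_j$, and by \eqref{eq:max} also by the other $x_i$ with $i\in L$.

Suppose first that $\sigma_iG=0$ for all $i$. As in the proof of Lemma \ref{lem:rank}(1), we can multiply by $b$ elements $y_i'$, each time lowering $\dim AG$ and keeping the form nonzero. So $\dim AG\ge a+b=n-e$. Since $s+1$ of the $x_i$ kill $G$, this forces $s=e=1$. Then $p\le2\le b$, and \eqref{eq:goal} follows from $\rho_I\ge\dim A\tau_jF_I\ge a+b$.

Otherwise $\sigma_{j'}G\ne0$ for some $j'$. By Lemma \ref{lem:rank}(2) there is a set $J$ containing $j'$, with $|J|=b$ and $x_{j'}y_J'G\ne0$. It is disjoint from $L$. Now $f=x_L'y_J'F_I$ is a form of bidegree $(p+1,a)$ on the first factor. By construction and \eqref{eq:max},
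\begin{equation}\label{eq:f}
y_jx_{j'}f\ne0,\qquad x_ix_{j'}f=0\ \text{ for all }i\in L .
\end{equation}
Let $A_J$ be the span of the $x_i$ with $i\in J$, and put $K=A_JB+Ay_j\subset R_1$. For $r\in K$ we have $r'x_L'y_J'=0$. So $rf$ is a component of $x_L'y_J'\delta(r)\Phi_I$, and $\rho_I\ge\dim Kf$.

It remains to show that every form $f$ of bidegree $(u+1,a)$ satisfying \eqref{eq:f} has
$$
\dim Kf\ge u(s+1-e)+a .
$$
We use induction on $u$. For $u=0$ this follows from $\dim Ay_jf\ge a$.

Let $u\ge1$ and put $f_1=x_{j'}f$, of bidegree $(u,a)$. Choose $i\notin J$ with $x_iy_jf_1\ne0$ and $y_if_1\ne0$. This excludes at most $b+(n-a+1)+(n-u)\le2n$ indices. By \eqref{eq:f}, $i\notin L$. The form $x_if$ again satisfies \eqref{eq:f}, and the kernel of $Kf\to Kx_if$ contains $A_Jy_if$.

By Lemma \ref{lem:rank}(1), the annihilator of $y_if_1$ in $A$ has dimension at most $n+1-a=b+e+1$. It contains the $s+2$ vectors $x_l$ with $l\in L\cup\{i\}$. These are independent modulo $A_J$, because $b+s+2\le2b+1\le n+1$. So the annihilator meets $A_J$ in dimension at most $b+e-s-1$, and
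$$
\dim A_Jy_if\ge\dim A_Jy_if_1\ge s+1-e .
$$
This completes the induction. Taking $u=p$ gives \eqref{eq:goal}, and the proposition is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} Abedelfatah, A.; {\it On the Eisenbud--Green--Harris conjecture}, Proc. Amer. Math. Soc. 143, 105--115, 2015.

\bibitem{An} Andr\'e, Y.; {\it Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82, 1--24, 1992.

\bibitem{BKU} Baldi, G.; Klingler, B.; Ullmo, E.; {\it On the distribution of the Hodge locus}, Invent. Math. 235, 441--487, 2024.

\bibitem{CDK} Cattani, E.; Deligne, P.; Kaplan, A.; {\it On the locus of Hodge classes}, J. Amer. Math. Soc. 8, 483--506, 1995.

\bibitem{De} Deligne, P.; {\it Th\'eorie de Hodge II}, Publ. Math. I.H.E.S. 40, 5--57, 1971.

\bibitem{Do} Donagi, R.; {\it Generic Torelli for projective hypersurfaces}, Compositio Math. 50, 325--353, 1983.

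\bibitem{Fu} Fulton, W.; {\it Intersection theory}, second edition, Springer, 1998.

\bibitem{GSSZ} Gerkmann, R.; Sheng, M.; van Straten, D.; Zuo, K.; {\it On the monodromy of the moduli space of Calabi--Yau threefolds coming from eight planes in $\P^3$}, Math. Ann. 355, 187--214, 2013.

\bibitem{Gr} Green, M.; {\it A new proof of the explicit Noether--Lefschetz theorem}, J. Differential Geom. 27, 155--159, 1988.

\bibitem{Ma} Malcev, A.; {\it Commutative subalgebras of semi-simple Lie algebras}, Izv. Akad. Nauk SSSR Ser. Mat. 9, 291--300, 1945.

\bibitem{Ot} Otwinowska, A.; {\it Composantes de petite codimension du lieu de Noether--Lefschetz: un argument asymptotique en faveur de la conjecture de Hodge pour les hypersurfaces}, J. Algebraic Geom. 12, 307--320, 2003.

\bibitem{PRV} Parthasarathy, K. R.; Ranga Rao, R.; Varadarajan, V. S.; {\it Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. 85, 383--429, 1967.

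\bibitem{SXZ} Sheng, M.; Xu, J.; Zuo, K.; {\it The monodromy groups of Dolgachev's CY moduli spaces are Zariski dense}, Adv. Math. 272, 699--742, 2015.

\bibitem{Te} Terasoma, T.; {\it Infinitesimal variation of Hodge structures and the weak global Torelli theorem for complete intersections}, Ann. of Math. 132, no. 2, 1990.

\bibitem{UY} Urbanik, D.; Yang, Z.; {\it Special loci in the moduli of curves}, arXiv:2610.08382.

\bibitem{Vo} Voisin, C.; {\it Une pr\'ecision concernant le th\'eor\`eme de Noether}, Math. Ann. 280, 605--611, 1988.

\bibitem{XX} Xia, X.; Xu, J.; {\it Geometric monodromy of double covers of $\P^n$ branched along hyperplane arrangements}, arXiv:2512.07488.

\bibitem{Xu} Xu, J.; {\it Zariski density of monodromy groups via a Picard--Lefschetz type formula}, Int. Math. Res. Not., 2018; arXiv:1609.04165.

\bibitem{Surf} {\it Special low codimension loci in moduli of degree $d$ surfaces}, preprint, arXiv:2612.47257.

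\end{thebibliography}
\end{document}
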